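\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\E}{\mathsf{E}}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\newcommand{\U}{\mathrm{Unif}}
\newcommand{\Vol}{\mathrm{V}_{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ld}{\ell_{\delta}}
\newcommand{\he}{h_{\ominus}}
\newcommand{\nrm}[1]{\Vert #1\Vert_{\infty}}

\begin{document}

\title{A Short Proof of the Codeword Length Bound for Universal Remote
Generation of Continuous Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and El Gamal constructed a single prefix-free code with which Alice can
have Bob produce an exact sample from a pdf $f$ on $\R^n$ that only she knows,
without shared randomness. Their main result bounds the expected codeword
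length when $f$ is orthogonally concave and both $\sup f$ and the first
absolute moment are finite. We give a short, self-contained proof of this
result, for the same code and with slightly smaller constants. The original
proof bounds the erosion entropy of a set by differentiating eroded volumes and
solving a variational problem. We instead observe that, within a box, only a
thin layer of an orthogonally convex set lies close to its complement, and we
discard the outside of the box by Markov's inequality. The rest of the proof
uses two direct estimates on the size of the transmitted hypercube and Jensen's
inequality. The bounds for general pdfs and for pdfs with bounded support
follow from the same steps.
\end{abstract}

\section{Introduction}

Suppose that Alice knows a pdf $f$ on $\R^n$ and Bob does not. Alice may send
one word $W$ of a prefix-free code that was fixed before $f$ was chosen, and
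Bob must then output a random vector whose pdf is exactly $f$. Each of them has
private randomness, but they share none. How many bits are needed on average?

This is a one-shot, universal form of channel simulation. The asymptotic
problem was studied by Bennett et al.~\cite{bennett} with unlimited common
randomness, and by Cuff~\cite{cuff} with a limited amount. Harsha et
al.~\cite{harsha} gave a one-shot scheme that uses common randomness. A survey
of the area can be found in~\cite{li-survey}.

Li and El Gamal~\cite{universal} answered the question above with their
\emph{universal dyadic coding scheme}, which builds on their work on
distributed simulation~\cite{distributed}. Alice draws a random superlevel set
of $f$ and a random point $X$ in it, and names the largest dyadic hypercube in
the set that contains $X$. Bob outputs a uniform point of that hypercube. The
main result of~\cite{universal} bounds the expected length of $W$ in terms of
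$\sup f$ and $\E\nrm{X}$ for orthogonally concave $f$, a class that contains
every quasiconcave pdf.

Related decompositions appear in several other works. Devroye and
Gravel~\cite{devroye} analyzed a quadtree version of rejection sampling through
the tail probabilities of its depth. Choi and Li~\cite{choi} adapted the dyadic
scheme to produce many samples from a non-increasing pdf on the half-line.
Castellano et al.~\cite{castellano} used nested partitions and shared
randomness to simulate quantum communication. We know of no earlier proof of
the bound in~\cite{universal} other than the original one.

In this paper, we give a shorter proof. It compares the side length $\Delta$ of
the transmitted hypercube with the side length $S$ of the largest hypercube that
is centered at $X$ and fits in the set. There are three steps.
\begin{itemize}
\item \emph{$S$ is rarely small.} We bound $\P\{S<s\}$ by a volume estimate
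inside a box and Markov's inequality outside it. This replaces the hardest part
of~\cite{universal}, its Appendix~A, which differentiates the volumes of eroded
sets, relates them to moments of their projections, and then applies a power
mean inequality against an extremal density.
\item \emph{$\Delta\ge S/4$,} because the parent of the transmitted hypercube
leaves the set. This replaces a count of dyadic hypercubes averaged over shifts
of the grid.
\item \emph{$\E\Delta\le4\E\nrm{X}$,} because $X$ is uniform over the
transmitted hypercube. This replaces an inequality between volumes and moments,
and the concave majorant used to average it over the superlevel sets.
\end{itemize}

The scheme and the pointwise estimate of the codeword length are due
to~\cite{universal}. The erosion entropy, its expression through $S$, and the
idea of eroding one coordinate at a time are due to~\cite{distributed}. In
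\cite[Lemma~1 and Theorem~1]{distributed} the erosion is applied to the whole
set, which gives a bound in terms of the volumes of its coordinate projections.
These can be infinite even when the first moment is finite. Our main point is
that confining the same erosion to a box, whose size depends on $s$, already
gives the moment bound in full. Everything that we borrow is proved below,
apart from the standard Elias codes~\cite{elias}.

Section~\ref{sec:unif} treats uniform pdfs and contains the three steps.
Section~\ref{sec:nonunif} averages them over superlevel sets to obtain the main
result, Theorem~\ref{thm:main}. Section~\ref{sec:bounded} recovers the bound
for pdfs with bounded support. Statement numbers and constants quoted
from~\cite{universal,distributed} refer to the arXiv versions.

\subsection{Notation}

Logarithms are to base 2, and $\log^{+}t=\max\{\log t,0\}$. The length of a
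word $w$ is $L(w)$, the differential entropy of $Z$ is $h(Z)$, and
$\mathrm{e}_1,\ldots,\mathrm{e}_n$ is the standard basis. We write
\[
\ld(t)=t+2\log t .
\]
Both $\ld(t)$ and $\ld(\log t+2)$ are increasing and concave for $t\ge1/2$. A
hypothesis of the form $\E Y<\infty$ means that the positive part of $Y$ is
integrable.

Sets and pdfs are Lebesgue measurable, $\Vol$ denotes volume, and hypercubes
are closed and axis-parallel. A set is \emph{orthogonally convex} if it meets
each axis-parallel line in an interval, possibly empty. This property is
preserved by translations and intersections. A pdf $f$ is \emph{orthogonally
concave} if its hypograph is orthogonally convex, or equivalently, if each
superlevel set $L_z^+(f)=\{x:f(x)\ge z\}$ is.

\section{Uniform Distributions}\label{sec:unif}

Throughout this section, $A\subseteq\R^n$ has positive finite volume and
$X\sim\U(A)$. We begin by recalling the scheme.

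\begin{defn}[Dyadic decomposition~\cite{distributed}]
The \emph{dyadic hypercubes} are the sets $C_{k,v}=2^{-k}([0,1]^n+v)$ with
$k\in\mathbb{Z}$ and $v\in\mathbb{Z}^n$. The \emph{parent} of $C_{k,v}$ is the
dyadic hypercube of twice the side length that contains it. The \emph{dyadic
decomposition} of $A$ consists of the dyadic hypercubes that are contained in
$A$ and whose parents are not.
\end{defn}

These hypercubes have disjoint interiors. Since $A$ has finite volume, they
cover the interior of $A$.

Integers are sent with the signed Elias delta code $g_\delta$, which represents
$m$ by the Elias delta codeword~\cite{elias} of $2m$ if $m>0$, and of $1-2m$
otherwise. This code is prefix-free, and
$L(g_\delta(m))=b+2\lfloor\log b\rfloor$, where $b=1$ for $m=0$ and
$b=\lfloor\log|m|\rfloor+2$ for $m\ne0$. Hence
\begin{equation}\label{eq:elias}
L(g_\delta(m))\le\ld(\log y+2)\qquad\text{for every } y\ge\max\{|m|,1/2\}.
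\end{equation}

\noindent\textbf{Universal dyadic coding scheme for uniform
pdfs~\cite{universal}.}
\begin{enumerate}
\item Alice draws $X\sim\U(A)$, finds the hypercube $C_{K,V}$ of the dyadic
decomposition that contains $X$, and sends the concatenation $W$ of
$g_\delta(K),g_\delta(V_1),\ldots,g_\delta(V_n)$.
\item Bob reads $(K,V)$ from $W$ and outputs a fresh uniform point of
$C_{K,V}$.
\end{enumerate}
Suppose that $X$ is almost surely an interior point of $A$. Then $(K,V)$ is
almost surely defined and unique, and given $(K,V)$, the point $X$ is uniform
over $C_{K,V}$. Thus Bob's output has the same law as $X$, and we say that the
scheme is \emph{exact}.

The cost of the scheme is governed by the following quantity.

\begin{defn}[Erosion entropy~\cite{distributed}]
Let $A\ominus[0,s]^n=\{x:x+[0,s]^n\subseteq A\}$. The \emph{erosion entropy} of
$A$ by the unit hypercube is
\[
\he(A)=\int_{-\infty}^{\infty}\left(\mathbf{1}\{t\ge0\}
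-\frac{\Vol(A\ominus[0,2^{-t}]^n)}{\Vol(A)}\right)dt .
\]
\end{defn}

Let
\[
S=2\inf_{y\notin A}\nrm{X-y}
\]
be the supremum of the side lengths of the hypercubes in $A$ centered at $X$.
The set $A\ominus[0,s]^n$ is a translate of the set of centers of the
hypercubes of side $s$ in $A$. So the ratio in the integrand lies between
$\P\{S>2^{-t}\}$ and $\P\{S\ge2^{-t}\}$, which agree for almost every $t$.
Therefore
\begin{equation}\label{eq:hS}
\he(A)=\E[-\log S].
\end{equation}
This expectation exists in $(-\infty,\infty]$ because $S^n\le\Vol(A)$. If it is
finite, then $S>0$ almost surely, and the scheme is exact.

The next lemma is the only place where the shape of $A$ is used.

\begin{lem}\label{lem:erosion}
Let $A$ be orthogonally convex, let $\hat{x}\in\R^n$, and suppose that
$r=\E\nrm{X-\hat{x}}$ is finite. Then
\[
\he(A)\le(n-1)\log r-\log\Vol(A)+4n .
\]
\end{lem}

\begin{IEEEproof}
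Fix $s,R>0$ and let $B=\hat{x}+[-R,R]^n$. Define the orthogonally convex sets
\[
A_0=A,\qquad
A_i=\bigl(A_{i-1}+\tfrac{s}{2}\mathrm{e}_i\bigr)\cap
\bigl(A_{i-1}-\tfrac{s}{2}\mathrm{e}_i\bigr),\qquad i=1,\ldots,n .
\]
Each line parallel to $\mathrm{e}_i$ meets $A_{i-1}$ in an interval, and
passing to $A_i$ trims a length $s/2$ from each end of that interval. This has
two consequences. First, $x+[-s/2,s/2]\,\mathrm{e}_i\subseteq A_{i-1}$ for
every $x\in A_i$. By induction, each point of $A_n$ is the center of a
hypercube of side $s$ in $A$, so $S<s$ forces $X\in A\setminus A_n$. Second,
each such line loses length at most $s$, so Fubini's theorem gives
$\Vol((A_{i-1}\setminus A_i)\cap B)\le s(2R)^{n-1}$. Summing over $i$,
\begin{equation}\label{eq:box}
\P\{S<s,\ X\in B\}\le\frac{ns(2R)^{n-1}}{\Vol(A)} .
\end{equation}
By Markov's inequality, $\P\{X\notin B\}\le r/R$. Given $u\in(0,1)$, we make
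both of these bounds equal to $u/2$ by choosing
\[
R=\frac{2r}{u},\qquad s=cu^n,\qquad\text{where }\
c=\frac{\Vol(A)}{2n(4r)^{n-1}} .
\]
Thus $\P\{S<cu^n\}\le u$. In other words, $S$ stochastically dominates $cU^n$,
where $U\sim\U[0,1]$. Since $\E[-\log U]=\log e$, it follows from~\eqref{eq:hS}
that
\[
\he(A)\le-\log c+n\log e=(n-1)\log r-\log\Vol(A)+(2+\log e)n+\log(n/2).
\]
Finally, $\log(n/2)\le n/2$ and $\log e<3/2$.
\end{IEEEproof}

We turn to the codeword. Write $\Delta=2^{-K}$ for the side length of the
transmitted hypercube.

\begin{lem}\label{lem:side}
If $\he(A)<\infty$, then for every $\hat{x}\in\R^n$,
\begin{align}
\E K&\le\he(A)+2,\label{eq:K}\\
\E\Delta&\le4\E\nrm{X-\hat{x}},\label{eq:Delta}
\end{align}
and almost surely
\begin{equation}\label{eq:length}
L(W)\le n\ld\bigl(K+\log(\nrm{X}+\Delta)+2\bigr)
+\ld\bigl(\log(K+2\log^{+}\Delta+\tfrac12)+2\bigr).
\end{equation}
\end{lem}

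\begin{IEEEproof}
The parent of $C_{K,V}$ has side $2\Delta$, and it contains both $X$ and a
point outside $A$. Hence $S\le4\Delta$, that is, $K\le2-\log S$.
With~\eqref{eq:hS}, this gives~\eqref{eq:K}.

Given $(K,V)$, the coordinate $X_1$ is uniform on an interval of length
$\Delta$, so its mean distance from $\hat{x}_1$ is at least $\Delta/4$. This
gives~\eqref{eq:Delta}.

For~\eqref{eq:length}, apply~\eqref{eq:elias} to each $V_i$ with
$y=2^K\nrm{X}+1=2^K(\nrm{X}+\Delta)$, which is allowed because
$2^KX_i\in[V_i,V_i+1]$. Then apply it to $K$ with
$y=|K|+\frac12=K+2\log^{+}\Delta+\frac12$.
\end{IEEEproof}

The bound for uniform pdfs follows at once.

\begin{thm}\label{thm:unif}
If $h=\he(A)$ is finite, then the scheme for uniform pdfs is exact, and
\[
\E L(W)\le n\ld\Bigl(h+\E\log\bigl(\nrm{X}+\Vol(A)^{1/n}\bigr)+4\Bigr)
+\ld\Bigl(\log\bigl(h+2\log^{+}\Vol(A)^{1/n}+\tfrac52\bigr)+2\Bigr).
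\]
\end{thm}

\begin{IEEEproof}
Substitute $\Delta\le\Vol(A)^{1/n}$ in~\eqref{eq:length}, and apply Jensen's
inequality and~\eqref{eq:K}.
\end{IEEEproof}

\section{Non-uniform Distributions}\label{sec:nonunif}

Now let $f$ be any pdf on $\R^n$, and let $(X,Z)$ be uniform over
$\{(x,z):0<z\le f(x)\}$. Then $X\sim f$, the height $Z$ has pdf
$f_Z(z)=\Vol(L_z^+(f))$ for $z>0$, and given $Z$, the point $X$ is uniform over
$L_Z^+(f)$.

\smallskip
\noindent\textbf{Universal dyadic coding scheme for general
pdfs~\cite{universal}.}
\begin{enumerate}
\item Alice draws $(X,Z)$ and encodes $X$ as in Section~\ref{sec:unif}, with
$A=L_Z^+(f)$.
\item Bob decodes as in Section~\ref{sec:unif}. He does not need to know $Z$.
\end{enumerate}
The variables $K$, $V$, $\Delta$ and $S$ are defined as before, now with
respect to $L_Z^+(f)$.\footnote{They are measurable functions of $(X,Z)$.
Indeed, a hypercube $C$ lies in $L_z^+(f)$ if and only if $z\le\inf_C f$, and
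$S$ is continuous in $X$ and monotone in $Z$.} Conditioning on $Z$ shows that
the scheme is exact whenever $S>0$ almost surely. This holds for every almost
everywhere continuous $f$, because $S>0$ when $f$ is continuous at $X$ and
$Z<f(X)$. The theorems below need no continuity assumption, since their
hypotheses already imply that $S>0$ almost surely.

\begin{thm}\label{thm:general}
Let $X\sim f$, let $\hat{x}\in\R^n$, and suppose that
$r=\E\nrm{X-\hat{x}}<\infty$ and $\bar{h}=\E[\he(L_Z^+(f))]<\infty$. Then the
scheme for general pdfs is exact, and
\[
\E L(W)\le n\ld\bigl(\bar{h}+\log\E\nrm{X}+7\bigr)
+\ld\bigl(\log(\bar{h}+2\log^{+}r+8)+2\bigr).
\]
\end{thm}

\begin{IEEEproof}
Almost surely $\he(L_Z^+(f))<\infty$, so the scheme is exact and
Lemma~\ref{lem:side} applies conditionally on $Z$. Averaging~\eqref{eq:Delta}
over $Z$, once with the center $0$ and once with the center $\hat{x}$, gives
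$\E\Delta\le4\E\nrm{X}$ and $\E\Delta\le4r$. By the concavity of the logarithm,
\[
\E\log(\nrm{X}+\Delta)\le\log\E\nrm{X}+\log5,\qquad
\E\log^{+}\Delta\le\log(1+4r)\le\log^{+}r+\log5 .
\]
In particular, the negative part $\log^{+}\Delta$ of $K$ is integrable, and
averaging~\eqref{eq:K} gives $-\infty<\E K\le\bar{h}+2$. Now apply Jensen's
inequality to~\eqref{eq:length} and insert these three bounds. The constants
that result are $4+\log5<7$ and $\frac52+2\log5<8$.
\end{IEEEproof}

Combining this with Lemma~\ref{lem:erosion} gives the main result.

\begin{thm}\label{thm:main}
Let $X\sim f$, where $f$ is orthogonally concave. Let $\hat{x}\in\R^n$, and
suppose that $r=\E\nrm{X-\hat{x}}<\infty$ and $h(Z)<\infty$. Then the scheme
for general pdfs is exact, and
\begin{align*}
\E L(W)&\le n\ld\bigl((n-1)\log r+\log(\nrm{\hat{x}}+r)+h(Z)+4n+7\bigr)\\
&\quad+\ld\Bigl(\log\bigl((n-1)\log r+2\log^{+}r+h(Z)+4n+8\bigr)+2\Bigr).
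\end{align*}
If $f$ is bounded, then $h(Z)<\infty$ automatically, and the bound also holds
with $\log\sup_xf(x)$ in place of $h(Z)$.
\end{thm}

\begin{IEEEproof}
The set $L_Z^+(f)$ is orthogonally convex and has volume $f_Z(Z)$. By
Lemma~\ref{lem:erosion}, almost surely
\[
\he(L_Z^+(f))\le(n-1)\log\E\bigl[\nrm{X-\hat{x}}\,\big|\,Z\bigr]
-\log f_Z(Z)+4n .
\]
Taking expectations and using Jensen's inequality,
$\bar{h}\le(n-1)\log r+h(Z)+4n$. Insert this and
$\E\nrm{X}\le\nrm{\hat{x}}+r$ into Theorem~\ref{thm:general}. If $f$ is
bounded, then $Z$ takes values in $[0,\sup_xf(x)]$, so
$h(Z)\le\log\sup_xf(x)$.
\end{IEEEproof}

Theorem~\ref{thm:main} is \cite[Corollary~2]{universal}, with the constants $7$
and $8$ in place of $8$ and $10$. Theorem~\ref{thm:general} with $\hat{x}=0$ is
\cite[Theorem~2]{universal}, with the same improvement. The first bound of
\cite[Theorem~1]{universal} is Theorem~\ref{thm:unif}. Its second bound and
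\cite[Corollary~1]{universal} follow from Theorems~\ref{thm:general}
and~\ref{thm:main} by taking $f$ uniform over $A$, in which case $L_Z^+(f)=A$
and $h(Z)=-\log\Vol(A)$.

\begin{example}
The minimax application in~\cite{universal} uses the pdf $f(x)=e^{-(x-a)}$ on
$[a,\infty)$, where $a\ge0$ is known only to Alice. With $n=1$ and $\hat{x}=a$,
we have $r=\sup_xf(x)=1$. Theorem~\ref{thm:main} gives
\[
\E L(W)\le\ld\bigl(\log(a+1)+11\bigr)+\ld(\log12+2)
\le\log(a+1)+2\log\bigl(\log(a+1)+11\bigr)+22 .
\]
\end{example}

\section{Bounded Support Distributions}\label{sec:bounded}

If $f$ vanishes outside $[0,1]^n$, then $K\ge0$ and $0\le V_i<2^K$, which
allows a cheaper description of the hypercube.

\smallskip
\noindent\textbf{Universal dyadic coding scheme for pdfs over the unit
hypercube~\cite{universal}.}
\begin{enumerate}
\item Alice finds $(K,V)$ as in Section~\ref{sec:nonunif}. She sends the Elias
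gamma codeword~\cite{elias} of $K+1$, followed by $K$ bits for each $V_i$, so
that $L(W)=nK+2\lfloor\log(K+1)\rfloor+1$.
\item Bob reads $(K,V)$ and outputs a fresh uniform point of $C_{K,V}$.
\end{enumerate}
In this case a single box holds the whole distribution, and Markov's inequality
is not needed. We obtain \cite[Theorem~3]{universal}.

\begin{thm}\label{thm:bounded}
Let $f$ be an orthogonally concave pdf that vanishes outside $[0,1]^n$, with
$h(Z)<\infty$. Then the scheme for pdfs over the unit hypercube is exact, and
\[
\E L(W)\le n\bigl(h(Z)+\log n+\log e+2\bigr)
+2\log\bigl(h(Z)+\log n+\log e+3\bigr)+1 .
\]
If $f$ is bounded, the bound also holds with $\log\sup_xf(x)$ in place of
$h(Z)$.
\end{thm}

\begin{IEEEproof}
Condition on $Z$ and take $B=[0,1]^n$ in~\eqref{eq:box}. This shows that $S$
stochastically dominates $Uf_Z(Z)/n$, where $U\sim\U[0,1]$. By~\eqref{eq:hS},
\[
\he(L_Z^+(f))\le-\log f_Z(Z)+\log n+\log e .
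\]
So the scheme is exact, and~\eqref{eq:K} gives
$\E K\le h(Z)+\log n+\log e+2$. By Jensen's inequality,
$\E L(W)\le n\E K+2\log(\E K+1)+1$, which proves the first claim. The second
follows from $h(Z)\le\log\sup_xf(x)$.
\end{IEEEproof}

\end{document}
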